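\documentclass[11pt,leqno]{amsart}
\usepackage[top=2.5cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\be}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Uniqueness for tissue growth models]{Uniqueness results for multi-species tissue growth models, and for their Hele-Shaw limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{
\rightskip .85 cm
\leftskip .85 cm
\parindent 0 pt
\begin{footnotesize}
We study the cross-diffusion system describing several cell populations that are pushed by a common pressure and grow at different rates. Weak solutions have been constructed by many authors, and we address their uniqueness. First, we show that in one space dimension weak solutions are unique for all bounded initial data. The populations can be mixed or segregated, their fractions are merely measurable, and vacuum is allowed. We also obtain a Lipschitz stability estimate. Second, we prove uniqueness for the one-dimensional incompressible (Hele-Shaw) model. Third, we prove uniqueness in every space dimension when the total initial density is H\"older continuous and bounded away from zero. The one-dimensional results rest on an idea used by Dovetta, Marconi and Spinolo for traffic flows: the population fractions are transported by a nearly incompressible vector field, and on the line such a transport can be solved without any control on the derivatives of the field.

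\medskip\noindent
{\sc Keywords:} tissue growth, cross-diffusion, uniqueness, nearly incompressible vector fields, Hele-Shaw problem

\medskip\noindent
{\sc MSC (2020): 35A02, 35K65, 35Q92, 35R35}

\end{footnotesize}
}

\section{Introduction and main results}
We first present the results for the model with a pressure law and then those for its incompressible limit. A third part describes the method and its sources. The outline and the notation are at the end of the section.

\subsection{Populations driven by a common pressure}
Consider $N$ populations with densities $\rho_1,\dots,\rho_N\ge0$, governed by
\be\label{e:model}
\partial_t\rho_i-\dive[\rho_i\nabla p]=\rho\, g_i(\theta,\rho),\qquad
p=P(\rho),\qquad \rho:=\sum_{i=1}^N\rho_i,\qquad \theta_i:=\frac{\rho_i}{\rho},
\eq
and by the initial conditions
\be\label{e:data}
\rho_i(0,\cdot)=\rho_{i0},\qquad 0\le\rho_{i0}\in L^\infty(\R^d).
\eq
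The vector of fractions $\theta=(\theta_1,\dots,\theta_N)$ belongs to the simplex $\Sigma:=\{\theta_i\ge0,\ \sum_i\theta_i=1\}$. The system is parabolic in the total density $\rho$ and hyperbolic in the fractions, which can therefore stay discontinuous forever.

Systems of this type go back to Busenberg and Travis~\cite{BT} and to Gurtin and Pipkin~\cite{GP}. With growth terms they are a standard model for contact inhibition and tumor growth. Existence of weak solutions was proved in one space dimension by Bertsch, Dal Passo and Mimura~\cite{BDM} and by Carrillo, Fagioli, Santambrogio and Schmidtchen~\cite{CFSS}. In several dimensions it was proved by Bertsch, Hilhorst, Izuhara and Mimura~\cite{BHIM} for densities bounded away from zero, and by Gwiazda, Perthame and \'Swierczewska-Gwiazda~\cite{GPS} in the presence of vacuum. See also~\cite{Jacobs1,PriceXu}. Jacobs~\cite{Jacobs2} constructed solutions that admit a Lagrangian flow.

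All these constructions rely on compactness. Local well-posedness of classical solutions is studied in~\cite{DHJ}. To the best of our knowledge, uniqueness of weak solutions has remained open, even for $d=1$, as soon as the growth rate $\sum_i g_i$ depends on the fractions. In that case $\rho$ does not solve a closed equation, and the contraction principles for the porous medium equation cannot be applied directly.

We assume that $P\in C^0([0,+\infty[)\cap C^\infty(]0,+\infty[)$, $P(0)=0$ and $P'>0$. We also assume that for every $K>0$ there is $C_K>0$ such that, for all $r,\tilde r\in\,]0,K]$ and $\theta,\tilde\theta\in\Sigma$,
\begin{gather}
C_K^{-1}P(r)\le rP'(r)\le C_K,\qquad |g(\theta,r)|\le C_K,\label{e:P}\\
|g(\theta,r)-g(\tilde\theta,\tilde r)|\le C_K\big(|\theta-\tilde\theta|+|Q(r)-Q(\tilde r)|\big),
\quad\text{where } Q(r):=\int_1^r\sqrt{P'(s)/s}\,ds.\label{e:g}
\end{gather}
Every power law $P(r)=r^\gamma$, $\gamma>0$, is allowed. Since $P'=\sqrt{rP'}\,Q'$, condition~\eqref{e:g} holds whenever $g$ is a locally Lipschitz function of $\theta$ and $p\in[0,+\infty[$. This covers the usual growth and exchange terms $\rho g_i=\sum_jG_{ij}(p)\rho_j$. If $P(r)=r^\gamma$ with $\gamma\le2$, then~\eqref{e:g} also holds for every locally Lipschitz function of $\theta$ and $\rho\in[0,+\infty[$, and in particular for Lotka--Volterra terms. We set
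$$
\Phi(r):=\int_0^r sP'(s)\,ds,
$$
so that formally $\rho_i\nabla p=\theta_i\nabla\Phi(\rho)$.

\begin{definition}\label{d:weak}
The nonnegative functions $\rho_1,\dots,\rho_N\in L^\infty(]0,T[\times\R^d)$ are a weak solution of~\eqref{e:model},~\eqref{e:data} if $\nabla\Phi(\rho)\in L^2(]0,T[\times B)$ for every ball $B$ and
$$
\int_0^T\!\!\int_{\R^d}\big[\rho_i\partial_t\varphi-\theta_i\nabla\Phi(\rho)\cdot\nabla\varphi+\rho g_i(\theta,\rho)\varphi\big]dx\,dt+\int_{\R^d}\rho_{i0}\,\varphi(0,\cdot)\,dx=0
$$
for every $i$ and every $\varphi\in C^\infty_c([0,T[\times\R^d)$. The terms containing $\theta$ are set equal to zero where $\rho=0$.
\end{definition}

We always use the representative of $t\mapsto\rho_i(t,\cdot)$ that is weakly$^\ast$ continuous. Here is our main result.

\begin{theorem}\label{t:main}
Assume $d=1$,~\eqref{e:P} and~\eqref{e:g}. For all nonnegative $\rho_{10},\dots,\rho_{N0}\in L^\infty(\R)$, the Cauchy problem~\eqref{e:model},~\eqref{e:data} has at most one weak solution.
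\end{theorem}

The data need not be integrable. Hence Theorem~\ref{t:main} includes periodic solutions and, by even reflection, the problem on an interval with no-flux boundary conditions. No entropy or renormalization condition is imposed. As a consequence, any approximation known to converge to a weak solution along subsequences converges as a whole. The proof also shows that, if $g_i=\theta_iG_i$ with $G_i$ bounded, then \emph{every} weak solution with segregated data stays segregated.

It matters that all the populations move with the same velocity. Elbar and Parker~\cite{EP} have recently proved non-uniqueness for a cross-diffusion system with independent drifts. The multiplicity result in~\cite{GSV} concerns a Dirichlet problem where the interface obeys a modified Darcy law, and is also outside our setting.

To state the stability estimate, assume $0<M:=\int_\R\rho_0\,dx<+\infty$, where $\rho_0:=\sum_i\rho_{i0}$. For $a\in\,]0,1[$ let $X_0(a)$ be the smallest $x$ such that $\int_{-\infty}^x\rho_0=aM$, and set $m_{i0}(a):=M(\rho_{i0}/\rho_0)(X_0(a))$. Given a second family of data, marked by a tilde, we set
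$$
\mathcal D^2:=\int_0^1\Big(|X_0-\tilde X_0|^2+\sum_{i=1}^N|m_{i0}-\tilde m_{i0}|^2\Big)da.
$$

\begin{corol}\label{c:stability}
Under the assumptions of Theorem~\ref{t:main}, let $(\rho_i)$ and $(\tilde\rho_i)$ be weak solutions with finite and positive initial masses $M$ and $\tilde M$. If $|\varphi|\le1$ and $|\varphi'|\le 1$, then
$$
\Big|\int_\R\varphi\,[\rho_i-\tilde\rho_i](t,\cdot)\,dx\Big|\le C\,\mathcal D\quad\text{for every $t\in[0,T]$ and $i=1,\dots,N$.}
$$
The constant only depends on $N$, $T$, $P$, $g$ and on upper bounds for $\rho,\tilde\rho,M^{\pm1},\tilde M^{\pm1}$. Moreover, $\mathcal D\to0$ when $\tilde\rho_{i0}\to\rho_{i0}$ in $L^1(\R;(1+x^2)dx)$ for every $i$.
\end{corol}

In several space dimensions we can prove uniqueness away from vacuum. The fractions are still only measurable.

\begin{theorem}\label{t:multid}
Fix $d\ge1$. Assume~\eqref{e:P} and that $g$ is locally Lipschitz on $\Sigma\times\,]0,+\infty[$. Assume that the total initial density satisfies $\inf\rho_0>0$ and is uniformly H\"older continuous on $\R^d$. Then the Cauchy problem~\eqref{e:model},~\eqref{e:data} has at most one weak solution.
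\end{theorem}

Uniqueness for $d\ge2$ in the presence of vacuum is not settled here. Neither is the case of Lotka--Volterra terms with vacuum and $\gamma>2$. We do not discuss existence, for which we refer to the works quoted above.

\subsection{The incompressible limit}
When $P(r)=r^\gamma$ and $\gamma\to+\infty$, one obtains the Hele-Shaw system
\be\label{e:hs}
\partial_t\rho_i-\partial_x[\rho_i\partial_xp]=\rho\,g_i(\theta,p),\qquad \rho\le1,\qquad p\ge0,\qquad p\,(1-\rho)=0,
\eq
which we write in one space dimension. For a single population, the limit and the uniqueness of its solutions are due to Perthame, Quir\'os and V\'azquez~\cite{PQV}. For two populations the limit was justified, along subsequences, by Bubba, Perthame, Pouchol and Schmidtchen~\cite{BPPS}. See~\cite{David,LiuXu} for results in several dimensions. We are not aware of uniqueness results for populations with different growth rates.

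We assume
\be\label{e:hsg}
g\in C^2(\Sigma\times[0,+\infty[),\qquad \partial_pR\le0,\qquad R(\cdot,0)\ge0,\qquad\text{where } R:=\sum_{i=1}^Ng_i.
\eq
In words, the tissue does not shrink at zero pressure, and the pressure inhibits growth. A weak solution of~\eqref{e:hs},~\eqref{e:data} is a family of nonnegative functions $\rho_i,p\in L^\infty(]0,T[\times\R)$, with $\partial_xp\in L^2(]0,T[\times B)$ for every bounded $B$, that satisfies the constraints a.e. and the equations and initial conditions in the sense of distributions.

\begin{theorem}\label{t:hs}
Assume~\eqref{e:hsg}, $\rho_0\in L^1(\R)$ and $\rho_0\le1$. Then~\eqref{e:hs},~\eqref{e:data} has at most one weak solution $(\rho_1,\dots,\rho_N,p)$.
\end{theorem}

\subsection{The method, and related ideas}
In their work on a source-destination model for traffic flows, Dovetta, Marconi and Spinolo~\cite{DMS1,DMS2} regard the fraction of drivers following a given path as a quantity transported by a nearly incompressible vector field. In one space dimension this determines the fraction wherever the density is positive, for merely bounded data and velocity. We apply the same idea to the cell fractions.

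Two features are new with respect to~\cite{DMS1}. The total density is not conserved, so we first build a conserved density comparable to it, whose primitive labels the cells. Also, the total density cannot be computed before the fractions, so we estimate them together. We compare two solutions \emph{at the same label}. In this way the discontinuities of the fractions are never differentiated, and the monotonicity of the pressure gives exactly the quantity $|Q(r)-Q(\tilde r)|^2$ needed to control the growth terms.

Several other ingredients are borrowed. Lagrangian coordinates were used for this model in~\cite{BDM}. For one population without growth, our basic estimate reduces to the Wasserstein contraction for the porous medium equation, see~\cite{CGT}. The Lipschitz bound on the pressure extends a result of Aronson~\cite{Aronson}, and we prove it by the two-point method of Kru\v{z}kov~\cite{Kruzkov}. In the Hele-Shaw case we use the time integral of the pressure, as in~\cite{EJ}, and an argument with time differences that is known for one population, see for instance~\cite{GKM}. The proof of Theorem~\ref{t:multid} follows the strategy of Yudovich~\cite{Yudovich} in the Lagrangian form given by Loeper~\cite{Loeper}.

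\subsection*{Outline}
Known results are recalled in \S\ref{s:overview}. In \S\ref{s:labels} we introduce the labels and prove the basic inequality. Theorem~\ref{t:main} and Corollary~\ref{c:stability} are proved in \S\ref{s:main}, Theorem~\ref{t:hs} in \S\ref{s:hs}, and Theorem~\ref{t:multid} in \S\ref{s:multid}.

\subsection*{Notation}
The letters $C$ and $c$ stand for positive constants that may change from line to line. They can depend on $T$, on the nonlinearities and on the bounds satisfied by the solutions.
\subsubsection*{General mathematical symbols}
\begin{itemize}
\item $X_\#\nu$: the push-forward of the measure $\nu$ under the map $X$;
\item $D_aX$: the distributional derivative of a $BV$ function of $a$;
\item $z_+$: the positive part of $z$.
\end{itemize}
\subsubsection*{Symbols used for the model}
\begin{itemize}
\item $R=\sum_ig_i$: the total growth rate; $R_0\ge1$: a bound for $|R|$ along the solutions;
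\item $a\in J$: the label; $X(t,a)$: the position of the cells with label $a$;
\item $\mm=(m_1,\dots,m_N)$: the masses per unit label; $m=\sum_im_i$;
\item $u=X-\tilde X$ and $\zeta=\mm-\tilde\mm$: the differences between two solutions.
\end{itemize}

\section{Overview of previous results}\label{s:overview}
\subsection{The filtration equation}
We use the following classical local $L^1$ estimate, see~\cite{Carrillo,Otto}.

\begin{lemma}\label{l:kato}
Let $\rho,\tilde\rho\ge0$ be bounded distributional solutions of $\partial_t\rho-\Delta\Phi(\rho)=h$ and $\partial_t\tilde\rho-\Delta\Phi(\tilde\rho)=\tilde h$, with data $\rho_0,\tilde\rho_0$. Assume $h,\tilde h\in L^\infty$ and $\nabla\Phi(\rho),\nabla\Phi(\tilde\rho)\in L^2(]0,T[\times B)$ for every ball $B$. Then, for a.e. $t$ and every $0\le\varphi\in C^\infty_c(\R^d)$,
$$
\int|\rho-\tilde\rho|(t,\cdot)\,\varphi\,dx\le\int|\rho_0-\tilde\rho_0|\,\varphi\,dx+\int_0^t\!\!\int\big(|\Phi(\rho)-\Phi(\tilde\rho)|\Delta\varphi+|h-\tilde h|\varphi\big)dx\,ds.
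$$
\end{lemma}

It allows us to regularize the total density of an arbitrary weak solution.

\begin{lemma}\label{l:approx}
Assume~\eqref{e:P} and let $\rho$ be the total density of a weak solution of~\eqref{e:model},~\eqref{e:data}. There are smooth, space periodic functions $R^n$ and $\rho^n>0$ such that $\rho^n\to\rho$ in $L^1_{\rm loc}([0,T]\times\R^d)$ and
\be\label{e:approx}
\partial_t\rho^n=\Delta\Phi(\rho^n)+R^n\rho^n,\qquad|R^n|\le R_0,\qquad e^{-R_0T}\inf\rho_0\le\rho^n\le e^{R_0T}(\sup\rho_0+1).
\eq
If $\rho_0$ is uniformly H\"older continuous, then so are the functions $\rho^n(0,\cdot)$, uniformly in $n$.
\end{lemma}
\begin{proof}
We have $\partial_t\rho=\Delta\Phi(\rho)+R\rho$, where we regard $R$ as a given bounded function of $(t,x)$. Restrict $\rho_0$ and $R$ to $[-n,n]^d$, extend them by even reflection and periodicity, and mollify at scale $1/n$. Then add $1/n$ to the initial datum. By the maximum principle the resulting problem is uniformly parabolic, and it has a smooth solution satisfying~\eqref{e:approx}, see~\cite{LSU}. By truncation, Lemma~\ref{l:kato} applies with $\varphi=\exp(-\sqrt{1+|x|^2})$. Since $|\Delta\varphi|\le C\varphi$, $\Phi$ is locally Lipschitz and $R^n\to R$ in $L^1_{\rm loc}$, the Gr\"onwall Lemma gives the convergence.
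\end{proof}

\subsection{Tools for the multi-dimensional case}\label{ss:tools}
The following facts are only needed in \S\ref{s:multid}.
\begin{itemize}
\item[(a)] Let $\rho$ be a bounded solution of $\partial_t\rho-\dive[b\nabla\rho]=h$, with $c\le b\le C$, $|h|\le C$ and a uniformly H\"older initial datum. Then $\rho$ is uniformly H\"older on $[0,T]\times\R^d$, with exponent and norm only depending on these bounds~\cite[Chapter III, \S10]{LSU}.
\item[(b)] If moreover $b$ is uniformly H\"older, the fundamental solution of $\partial_t-b\Delta$ satisfies $\int\Gamma\,dy=1$ and, by~\cite[Chapter IV, \S13]{LSU},
$$
|D^j_x\Gamma(t,x;s,y)|\le C(t-s)^{-(d+j)/2}\exp\big(-c|x-y|^2/(t-s)\big),\qquad j=0,1,2.
$$
\item[(c)] Assume $|v(t,x)|\le k(t)$ and $|v(t,x)-v(t,y)|\le k(t)|x-y|\log(e+|x-y|^{-1})$, with $k\in L^1(]0,T[)$. Then $v$ has a unique flow $X(t,\cdot)$, made of homeomorphisms. Every solution of $\partial_t\nu+\dive[v\nu]=0$ that is bounded in the space of signed measures is given by $\nu(t)=X(t,\cdot)_\#\nu(0)$, see~\cite{AB}.
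\item[(d)] If $f$ is Lipschitz and $|x-y|\le L$, then $|f(x)-f(y)|\le C|x-y|\big(\mathcal M|\nabla f|(x)+\mathcal M|\nabla f|(y)\big)$, where $\mathcal M$ is the maximal operator restricted to radii at most $2L$, see for instance~\cite{CDL}. This operator is bounded on $L^2(\R^d;e^{-|x|}dx)$, because the weight is comparable to a constant on balls of fixed radius.
\end{itemize}

\section{Labels in one space dimension}\label{s:labels}
In this section we work in a setting that includes both~\eqref{e:model} and~\eqref{e:hs}. The functions $\rho_i\ge0$ are bounded, attain the data~\eqref{e:data} and solve
\be\label{e:H1}
\partial_t\rho_i+\partial_x[\rho_iv]=\rho h_i,\qquad v\in L^1(]0,T[;L^\infty(\R)),\qquad h_i\in L^\infty,\qquad\Big|\sum_ih_i\Big|\le R_0.
\eq
We also assume that there is a function $\pi$ such that
\be\label{e:H2}
0\le\pi\le C\rho,\qquad\partial_x\pi=-\rho v.
\eq
In particular, $\pi(t,\cdot)$ is Lipschitz for a.e. $t$.

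\subsection{Construction of the labels}
We first show that $v$ transports a conserved density comparable to $\rho$.

\begin{lemma}\label{l:mu}
If $\rho_0\equiv0$, then $\rho\equiv0$. Otherwise, for every $\kappa>0$ there is a function $\mu$ such that
$$
\partial_t\mu+\partial_x[\mu v]=0,\qquad\mu(0,\cdot)=\kappa\rho_0,\qquad\kappa e^{-R_0T}\rho\le\mu\le\kappa e^{R_0T}\rho.
$$
\end{lemma}
\begin{proof}
Denote by $f_\ee$ the convolution in $x$ of a function $f$ with $(2\ee)^{-1}e^{-|x|/\ee}$, and note that $|\partial_xf_\ee|\le|f|_\ee/\ee$. Set $h:=\sum_ih_i$. From $\partial_t\rho_\ee+\partial_x(\rho v)_\ee=(\rho h)_\ee$ we get $|\partial_t\rho_\ee|\le(\|v(t)\|_\infty/\ee+R_0)\rho_\ee$. This proves the first claim, and shows that $\rho_\ee>0$ everywhere if $\rho_0\not\equiv0$.

The functions $v^\ee:=(\rho v)_\ee/\rho_\ee$ and $h^\ee:=(\rho h)_\ee/\rho_\ee$ are Lipschitz in $x$, with constants integrable in time, and $|h^\ee|\le R_0$. By the method of characteristics we solve
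$$
\partial_t\sigma^\ee+v^\ee\partial_x\sigma^\ee=-h^\ee\sigma^\ee,\qquad\sigma^\ee(0,\cdot)=\kappa.
$$
Then $\kappa e^{-R_0T}\le\sigma^\ee\le\kappa e^{R_0T}$ and $\partial_t[\sigma^\ee\rho_\ee]+\partial_x[\sigma^\ee(\rho v)_\ee]=0$. Along a sequence $\ee\to0^+$, $\sigma^\ee$ converges weakly$^\ast$ to some $\sigma$, while $\rho_\ee\to\rho$ and $(\rho v)_\ee\to\rho v$ in $L^1_{\rm loc}$. We take $\mu:=\sigma\rho$.
\end{proof}

Assume $\rho_0\not\equiv0$ and fix $\kappa>0$ and a primitive $A_0$ of $\kappa\rho_0$. Let $A$ be the continuous function such that
$$
\partial_xA=\mu,\qquad\partial_tA=-\mu v,\qquad A(0,\cdot)=A_0.
$$
Set $V(t):=\int_0^t\|v(s)\|_\infty ds$. Since $|\partial_tA|\le V'\partial_xA$, for $s<t$ we have
\be\label{e:cone}
A\big(t,x-V(t)+V(s)\big)\le A(s,x)\le A\big(t,x+V(t)-V(s)\big).
\eq
Hence the interior $J$ of the range of $A(t,\cdot)$ does not depend on $t$. For $a\in J$ we define
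$$
X(t,a):=\min\{x:A(t,x)\ge a\},\qquad r(t,a):=\rho(t,X(t,a)),\qquad\Pi(t,a):=\pi(t,X(t,a)).
$$
The map $X(t,\cdot)$ is nondecreasing, it satisfies $A(t,X(t,a))=a$, and it pushes the Lebesgue measure on $J$ to $\mu(t,\cdot)dx$. In particular, if $f$ is defined a.e., then so is $f(t,X(t,a))$, and $r>0$ a.e. Note that $J$ and $X(0,\cdot)$ only depend on $A_0$.

\begin{proposition}\label{p:labels}
Under~\eqref{e:H1} and~\eqref{e:H2}, the following holds.
\begin{itemize}
\item[i)] We have $|X(t,a)-X(s,a)|\le|V(t)-V(s)|$ and $\partial_tX=v(t,X)$ a.e.
\item[ii)] The functions $m_i:=(\rho_i/\mu)(t,X)$ have representatives that are Lipschitz in $t$ and satisfy
$$
\partial_tm_i=m\,h_i(t,X),\qquad m_i(0,\cdot)=\frac{\rho_{i0}}{\kappa\rho_0}(X(0,\cdot)),\qquad\rho_i(t,\cdot)dx=X(t,\cdot)_\#\big(m_i(t,\cdot)da\big).
$$
Moreover, $\theta_i(t,X)=m_i/m$ and $e^{-R_0T}\le\kappa m\le e^{R_0T}$.
\item[iii)] For a.e. $t$, the function $\Pi(t,\cdot)$ is Lipschitz, it vanishes at the finite endpoints of $J$, and
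\be\label{e:darcy}
\partial_a\Pi=-m\,\partial_tX,\qquad\pi(t,x)=\Pi(t,A(t,x)).
\eq
\item[iv)] For a.e. $t$, the absolutely continuous part of $D_aX(t,\cdot)$ has density $m/r$. The singular part is nonnegative and concentrated on $\{\Pi(t,\cdot)=0\}$.
\end{itemize}
\end{proposition}
\begin{proof}
{\sc Step 1:} we prove i) and ii). The bound in i) follows from~\eqref{e:cone}. Assume that $f$ is locally bounded and solves $\partial_t[\mu f]+\partial_x[\mu vf]=\mu k$, with $k\in L^1(]0,T[;L^\infty)$ and $(\mu f)(0,\cdot)=\kappa\rho_0f_0$. Fix $\varphi\in C^1_c([0,T[\times J)$. The function $\varphi(t,A(t,x))$ has compact support, is Lipschitz in $x$ and has time derivative in $L^1(]0,T[;L^\infty)$. By mollification it is an admissible test function. Since $\partial_tA+v\partial_xA=0$, after changing variables we obtain
$$
\int_0^T\!\!\int_J\big[f(t,X)\partial_t\varphi+k(t,X)\varphi\big]da\,dt+\int_Jf_0(X(0,\cdot))\varphi(0,\cdot)\,da=0.
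$$
This means that $f(t,X)=f_0(X(0,\cdot))+\int_0^tk(s,X)ds$ a.e. The choice $f=x$, $k=v$ gives i). The choice $f=\rho_i/\mu$, $k=\rho h_i/\mu$, with both quotients set equal to zero where $\mu=0$, gives ii).

{\sc Step 2:} we prove iii). By~\eqref{e:H2},
$$
\pi(t,x_2)-\pi(t,x_1)=-\int_{x_1}^{x_2}\frac{\rho}{\mu}\,v\,\mu\,dx=-\int_{A(t,x_1)}^{A(t,x_2)}m\,\partial_tX\,da,
$$
which gives~\eqref{e:darcy}. If the right endpoint $a_+$ of $J$ is finite, then $\int_{X(t,a)}^{+\infty}\pi\,dx\le C\int_{X(t,a)}^{+\infty}\mu\,dx=C(a_+-a)$. As $\pi(t,\cdot)$ is nonnegative and Lipschitz, this forces $\Pi(t,a)\to0$ when $a\to a_+$. The left endpoint is analogous.

{\sc Step 3:} we prove iv). For a.e. $a$, the function $A(t,\cdot)$ is differentiable at $X(t,a)$ with derivative $\mu=r/m>0$. Hence $\partial_aX=m/r$ a.e. If $\Pi(t,a)>0$, then $\mu\ge c\pi$ is bounded away from zero near $X(t,a)$, and so $X(t,\cdot)$ is Lipschitz near $a$.
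\end{proof}

\subsection{The basic inequality}
Consider two families satisfying~\eqref{e:H1} and~\eqref{e:H2}, the second one marked by a tilde. Assume that they have the same interval of labels $J$, and recall that $u=X-\tilde X$.

\begin{lemma}\label{l:basic}
Let $w>0$ be Lipschitz and integrable on $J$, with $|w'|\le w$, and assume $u(0,\cdot)\in L^2(J;w\,da)$. Let $\Psi$ be a function bounded from above such that
\be\label{e:Psi}
(\Pi-\tilde\Pi)\Big(\frac mr-\frac{\tilde m}{\tilde r}\Big)\le\Psi\quad\text{a.e. on $]0,T[\times J$.}
\eq
Then for every $t\in[0,T]$
\be\label{e:basic}
\frac12\Big[\int_Jmu^2w\,da\Big]_0^t\le\int_0^t\!\!\int_J\Big[\Psi w+|\Pi-\tilde\Pi||u||w'|+R_0mu^2w+\|\tilde v(s)\|_\infty|m-\tilde m||u|w\Big]da\,ds.
\eq
\end{lemma}
\begin{proof}
By~\eqref{e:darcy},
\be\label{e:diff}
m\,\partial_tu=-\partial_a(\Pi-\tilde\Pi)-(m-\tilde m)\partial_t\tilde X.
\eq
We multiply by $uw\chi$, where $0\le\chi\le1$ is Lipschitz with compact support in $J$, and we use $|\partial_tm|\le R_0m$. For a.e. $t$, the function $u(t,\cdot)$ is locally $BV$ and $(\Pi-\tilde\Pi)(t,\cdot)$ is Lipschitz, so that
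$$
-\int_J\partial_a(\Pi-\tilde\Pi)\,uw\chi\,da=\int_J(\Pi-\tilde\Pi)w\chi\,D_au+\int_J(\Pi-\tilde\Pi)u\,(w\chi)'da.
$$
The singular part of $D_aX$ lives where $\Pi=0$, and there $\Pi-\tilde\Pi\le0$. The singular part of $D_a\tilde X$ lives where $\Pi-\tilde\Pi\ge0$. Thus both give a nonpositive contribution, and the first integral on the right is at most $\int_J\Psi w\chi\,da$.

It remains to let $\chi\uparrow1$. By Proposition~\ref{p:labels}~i), $u(t,\cdot)$ is bounded in $L^2(J;w\,da)$. Near an infinite endpoint of $J$ we take $|\chi'|\le1$ and recall that $\Pi,\tilde\Pi$ are bounded. Near a finite endpoint we take $\chi'$ of size $j$ and supported within distance $2/j$ of it. There $|\Pi-\tilde\Pi|\le C(\|v(t)\|_\infty+\|\tilde v(t)\|_\infty)/j$ by Proposition~\ref{p:labels}~iii). In both cases the term containing $\chi'$ tends to zero by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{t:main} and of Corollary~\ref{c:stability}}\label{s:main}
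\subsection{Preliminary results}
The velocity is bounded for positive times, although the growth rate is only measurable.

\begin{lemma}\label{l:lip}
Assume $d=1$ and~\eqref{e:P}. Every weak solution satisfies $\|\partial_xp(t,\cdot)\|_\infty\le Ct^{-1/2}$ for a.e. $t\in\,]0,T[$.
\end{lemma}
\begin{proof}
It suffices to prove the bound for the approximations in Lemma~\ref{l:approx}, and we drop the index $n$. Fix $K\ge\sup p$ and $c_0>0$ such that $b:=\rho P'(\rho)\ge c_0p$, both independent of $n$. The pressure solves
$$
\partial_tp=b\,(\partial_{xx}p+R)+(\partial_xp)^2.
$$
For $0<t\le t_*:=\min\{T,(c_0R_0)^{-1}\}$ we set
$$
\ell(t):=\sqrt{c_0Kt},\qquad\omega(t,z):=K\Big(\frac{2z}{\ell}-\frac{z^2}{\ell^2}\Big),\quad0\le z\le\ell.
$$
Then $\omega\ge Kz/\ell$. Using the concavity of $\omega$ in $z$, we also have
\be\label{e:omega}
\partial_t\omega=-\frac{z\,\partial_z\omega}{2t}\ge-\frac{\omega}{2t},\qquad\partial_{zz}\omega+R_0=-\frac2{c_0t}+R_0\le-\frac1{c_0t}.
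\eq
We claim that $p(t,x)-p(t,y)-\omega(t,|x-y|)\le0$ when $|x-y|\le\ell(t)$. This holds for small $t$ because $p$ is smooth, and it holds for $|x-y|=0$ and $|x-y|=\ell$. If the claim fails, then by periodicity there is a positive maximum at a point with $t>0$ and $0<|x-y|<\ell$. At this point
$$
\partial_xp(t,x)=\partial_xp(t,y),\qquad\partial_{xx}p(t,x)\le\partial_{zz}\omega,\qquad-\partial_{xx}p(t,y)\le\partial_{zz}\omega,
$$
and $b(t,x)\ge c_0p(t,x)\ge c_0\omega$. Therefore, by~\eqref{e:omega},
$$
-\frac\omega{2t}\le\partial_t\omega\le\partial_tp(t,x)-\partial_tp(t,y)\le[b(t,x)+b(t,y)](\partial_{zz}\omega+R_0)\le-\frac\omega t.
$$
This is impossible since $\omega>0$. The claim gives $|\partial_xp|\le2K/\ell(t)$ for $t\le t_*$. For $t>t_*$ we apply the same bound starting from the time $t-t_*$.
\end{proof}

By Lemma~\ref{l:lip} and the chain rule, $\partial_x\Phi(\rho)=\rho\,\partial_xp$. Since $\Phi(\rho)\le\rho P(\rho)$, every weak solution satisfies~\eqref{e:H1} and~\eqref{e:H2} with
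$$
v=-\partial_xp,\qquad h_i=g_i(\theta,\rho),\qquad\pi=\Phi(\rho).
$$
In particular, Proposition~\ref{p:labels} yields
\be\label{e:ode}
\Pi=\Phi(r),\qquad\partial_t\mm=m\,g(\mm/m,r).
\eq
If $g_i=\theta_iG_i$ with $G_i$ bounded, then $m_i(t,a)=0$ whenever $m_i(0,a)=0$. This is the segregation property mentioned after Theorem~\ref{t:main}.

\subsection{Conclusion of the proofs}
Let $(\rho_i)$ and $(\tilde\rho_i)$ be two weak solutions with the same interval of labels $J$, and let $w$ and $u(0,\cdot)$ be as in Lemma~\ref{l:basic}. We set $q:=|Q(r)-Q(\tilde r)|$ and recall that $\zeta=\mm-\tilde\mm$.

{\sc Step 1:} we show that
\be\label{e:coercive}
|\Pi-\tilde\Pi|\le Cq,\qquad(\Pi-\tilde\Pi)\Big(\frac mr-\frac{\tilde m}{\tilde r}\Big)\le C|\zeta|^2-c_1q^2
\eq
for some $c_1>0$. By symmetry we can assume $r\ge\tilde r$. Since $P'\le CQ'$ by~\eqref{e:P},
$$
0\le\Pi-\tilde\Pi=\int_{\tilde r}^rsP'(s)\,ds\le Crq.
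$$
By the Cauchy--Schwarz inequality,
$$
(\Pi-\tilde\Pi)\Big(\frac1{\tilde r}-\frac1r\Big)=\int_{\tilde r}^rsP'(s)\,ds\int_{\tilde r}^r\frac{ds}{s^2}\ge q^2.
$$
It follows that
$$
(\Pi-\tilde\Pi)\Big(\frac mr-\frac{\tilde m}{\tilde r}\Big)=\frac{\Pi-\tilde\Pi}{r}\,(m-\tilde m)-\tilde m\,(\Pi-\tilde\Pi)\Big(\frac1{\tilde r}-\frac1r\Big)\le Cq|\zeta|-\tilde mq^2.
$$
As $\tilde m\ge c$, the Young inequality gives~\eqref{e:coercive}. No lower bound on $r$ or $\tilde r$ has been used.

{\sc Step 2:} we estimate
$$
E(t):=\int_J\big(mu^2+|\zeta|^2\big)(t,a)\,w(a)\,da.
$$
We apply Lemma~\ref{l:basic} with $\Psi=C|\zeta|^2-c_1q^2$, and use $|\Pi-\tilde\Pi||u|\le\frac12c_1q^2+Cu^2$ and Lemma~\ref{l:lip}. The result is
$$
\Big[\int_Jmu^2w\,da\Big]_0^t+c_1\int_0^t\!\!\int_Jq^2w\,da\,ds\le C\int_0^t(1+s^{-1/2})E(s)\,ds.
$$
On the other hand,~\eqref{e:ode},~\eqref{e:g} and the bounds on $m,\tilde m$ give $|\partial_t\zeta|\le C(|\zeta|+q)$. Hence $\partial_t|\zeta|^2\le c_1q^2+C|\zeta|^2$. We integrate this inequality and add it to the previous one. The terms with $q^2$ cancel, and the Gr\"onwall Lemma yields
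\be\label{e:gronwall}
E(t)\le C\,E(0)\quad\text{for every $t\in[0,T]$.}
\eq

{\sc Step 3:} we prove Theorem~\ref{t:main}. Assume that the initial data coincide. By Lemma~\ref{l:mu} we can assume $\rho_0\not\equiv0$. We use $\kappa=1$ and the same primitive $A_0$ for both solutions, and take $w(a)=e^{-|a|}$. Then $E(0)=0$, so $X=\tilde X$ and $\mm=\tilde\mm$ by~\eqref{e:gronwall}. By Proposition~\ref{p:labels}~ii), $\rho_i=\tilde\rho_i$ for every $i$. \qed

{\sc Step 4:} we prove Corollary~\ref{c:stability}. We can assume $\mathcal D<+\infty$. Take $\kappa=1/M$ and $A_0(x)=\kappa\int_{-\infty}^x\rho_0$, and make the analogous choice for the second solution. Then $J=\,]0,1[$ for both, and with $w=1$ we have $E(0)\le C\mathcal D^2$. By Proposition~\ref{p:labels}~ii),
$$
\Big|\int_\R\varphi\,[\rho_i-\tilde\rho_i](t,\cdot)\,dx\Big|=\Big|\int_0^1\big[\varphi(X)m_i-\varphi(\tilde X)\tilde m_i\big]da\Big|\le C\sqrt{E(t)}\le C\mathcal D.
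$$
Finally, let $\tilde\rho_{i0}\to\rho_{i0}$ in $L^1(\R;(1+x^2)dx)$. Then $\tilde X_0\to X_0$ a.e. and the $L^2$ norms converge, so $\tilde X_0\to X_0$ in $L^2(]0,1[)$. Next, we have
$$
\int_0^a\tilde m_{i0}=\int_{-\infty}^{\tilde X_0(a)}\tilde\rho_{i0}\,dx,\qquad\int_0^1\tilde m_{i0}^2\,da=\tilde M\int_\R\frac{\tilde\rho_{i0}^2}{\tilde\rho_0}\,dx.
$$
The first identity shows that $\tilde m_{i0}\rightharpoonup m_{i0}$ weakly in $L^2$. The second one shows that the norms converge, because $\rho_i^2/\rho$ is a Lipschitz function of $(\rho_1,\dots,\rho_N)$. Hence $\mathcal D\to0$. \qed

\section{The Hele-Shaw model: proof of Theorem~\ref{t:hs}}\label{s:hs}
In the incompressible case the term $-c_1q^2$ in~\eqref{e:coercive} is lost. We replace it with two facts. The pressure has bounded variation in time along each label, and its time integral is controlled by the displacement. By~\eqref{e:hs}, the case $\rho_0\equiv0$ will be covered by Lemma~\ref{l:mu}, since $\rho\equiv0$ implies $p\equiv0$.

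\subsection{Preliminary results}
\begin{lemma}\label{l:compl}
Let $(\rho_i,p)$ be a weak solution of~\eqref{e:hs},~\eqref{e:data}. For a.e. $t$, the distribution $\partial_{xx}p+R(\theta,p)\mathbf 1_{\{p>0\}}$ is nonnegative and vanishes on the open set $\{p(t,\cdot)>0\}$. Moreover, $\partial_xp\in L^\infty(]0,T[\times\R)$.
\end{lemma}
\begin{proof}
We have $\partial_t\rho=\partial_{xx}p+\rho R\in L^2(]0,T[;H^{-1}_{\rm loc})$. Let $0\le\psi\in L^2(]0,T[;H^1)$ have compact support in $]0,T[\times\R$ and satisfy $\psi(1-\rho)=0$. Then $\psi(t)[\rho(t\pm\tau)-\rho(t)]\le0$ for small $\tau>0$. The forward and the backward difference quotients of $\rho$ both converge to $\partial_t\rho$, and hence $\langle\partial_t\rho,\psi\rangle=0$. This means that
$$
\iint\partial_xp\,\partial_x\psi\,dx\,dt=\iint R\psi\,dx\,dt.
$$
Fix $0\le\varphi\in C^\infty_c(]0,T[\times\R)$. We take $\psi=\varphi\min\{p/\ee,1\}$, discard the nonnegative term containing $(\partial_xp)^2$, and let $\ee\to0^+$. This proves that the distribution in the statement is a nonnegative measure. The choice $\psi=\varphi p$ shows that it vanishes where $p>0$. Finally, $\partial_{xx}p\ge-R_0$ and $0\le p\le\|p\|_\infty$ imply $|\partial_xp|^2\le2R_0\|p\|_\infty$.
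\end{proof}

Since $\partial_xp=\rho\,\partial_xp$ and $p=p\rho$, conditions~\eqref{e:H1} and~\eqref{e:H2} hold with $v=-\partial_xp$, $h_i=g_i(\theta,p)$ and $\pi=p$. We take $\kappa=1$ and $A_0(x)=\int_{-\infty}^x\rho_0$, so that $J$ is bounded. Now $\Pi$ is the pressure along the labels, and
\be\label{e:hslag}
\partial_t\mm=m\,g(\mm/m,\Pi),\qquad r\le1,\qquad\Pi\,(1-r)=0.
\eq

\begin{lemma}\label{l:monotone}
There is $C_1>0$ such that, for every $a\in J$, the function $t\mapsto\Pi(t,a)+C_1t$ coincides a.e. with a nondecreasing function.
\end{lemma}
\begin{proof}
{\sc Step 1:} for a.e. $t$ we consider the distribution on $J$
$$
\sigma(t):=\partial_a\Big[\frac{\partial_a\Pi}{m}\Big]+\partial_tm,
$$
and we show that $\sigma(t)\ge0$ and that $\sigma(t)=0$ on $O_t:=\{\Pi(t,\cdot)>0\}$. We have $\partial_a\Pi/m=\partial_xp(t,X)$ a.e. By Lemma~\ref{l:compl}, for a.e. $a<a'$,
$$
\partial_xp(t,X(t,a'))-\partial_xp(t,X(t,a))\ge-\int_{X(t,a)}^{X(t,a')}R\,\mathbf 1_{\{p>0\}}dx=-\int_a^{a'}mR\,\mathbf 1_{\{\Pi>0\}}\ge-\int_a^{a'}\partial_tm.
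$$
In the last inequality we used $\partial_tm=mR$ and $R(\cdot,0)\ge0$. If $[a,a']\subseteq O_t$, then $p(t,\cdot)>0$ on $[X(t,a),X(t,a')]$ by~\eqref{e:darcy}, and both inequalities are equalities.

{\sc Step 2:} we show that, for a.e. $t$ and a.e. $s>t$, also $\sigma(s)=0$ on $O_t$. Set $\nu(t):=D_aX(t,\cdot)-m(t,\cdot)da$. By Proposition~\ref{p:labels}~iv) and~\eqref{e:hslag}, for a.e. $t$ the measure $\nu(t)$ is nonnegative and vanishes on $O_t$. By continuity, $\nu(t)\ge0$ for every $t$. By~\eqref{e:darcy}, $\partial_t\nu=-\sigma$. Hence, for $0\le\varphi\in C^\infty_c(O_t)$,
$$
\int_t^T\langle\sigma(s),\varphi\rangle\,ds=\langle\nu(t)-\nu(T),\varphi\rangle\le0.
$$
Since $\sigma(s)\ge0$, the claim follows.

{\sc Step 3:} fix $t<s$ as in {\sc Step 2} and set $\psi:=(\Pi(t,\cdot)-\Pi(s,\cdot))_+$. This function is Lipschitz and vanishes outside $O_t$ and at the endpoints of $J$, so it belongs to $H^1_0(O_t)$. Testing $\sigma(t)-\sigma(s)=0$ with $\psi$ gives
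$$
\int_J\frac{(\partial_a\psi)^2}{m(t)}\,da=\int_J\Big(\frac1{m(s)}-\frac1{m(t)}\Big)\partial_a\Pi(s)\,\partial_a\psi\,da+\int_J\big[(mR)(t)-(mR)(s)\big]\psi\,da.
$$
Here $\partial_a\Pi$ is bounded and $\mm$ is Lipschitz in time. As $\partial_pR\le0$, we have $(mR)(t)-(mR)(s)\le C(s-t)$ on $\{\psi>0\}$. Since $J$ is bounded, we infer $\|\psi\|_\infty\le C\|\partial_a\psi\|_{L^2}\le C_1(s-t)$. Thus $\Pi(t,\cdot)+C_1t\le\Pi(s,\cdot)+C_1s$ on $J$ for a.e. pair $t<s$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hs}}
Consider two solutions with the same data, so that $u(0,\cdot)=0$ and $\zeta(0,\cdot)=0$. For each $a$ we use the representatives of $\Pi(\cdot,a)$ and $\tilde\Pi(\cdot,a)$ that are right continuous, and we take $C_1$ valid for both. We set
$$
Z(t,a):=\int_0^t(\Pi-\tilde\Pi)(s,a)\,ds,\qquad Z^*(t):=\sup_{[0,t]\times J}|Z|,\qquad U(t):=\sup_{s\le t}\|u(s,\cdot)\|_{L^2(J)},
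$$
and
$$
\lambda(t,a):=t+\big[\Pi(s,a)+\tilde\Pi(s,a)+2C_1s\big]_{s=0^+}^{s=t},\qquad\Lambda(t):=\int_J\lambda(t,a)\,da.
$$
By Lemma~\ref{l:monotone}, $\lambda$ is bounded and nondecreasing in $t$, and $\lambda\ge t$. The variation of $\Pi(\cdot,a)$ and of $\tilde\Pi(\cdot,a)$ on $]0,t]$ is at most $C\lambda(t,a)$. By dominated convergence, $\Lambda(t)\to0$ as $t\to0^+$.

{\sc Step 1:} we estimate $\zeta$. By~\eqref{e:hslag},
$$
\partial_t\zeta=f+b\,\partial_tZ,\qquad|f|\le C|\zeta|,\qquad b:=m\int_0^1\partial_pg\big(\mm/m,\tilde\Pi+\tau(\Pi-\tilde\Pi)\big)d\tau.
$$
Since $g\in C^2$, the function $b(\cdot,a)$ is bounded and its variation on $]0,t]$ is at most $C\lambda(t,a)$. An integration by parts gives
\be\label{e:zeta}
\zeta(t)=\int_0^tf\,ds+b(t)Z(t)-\int_{]0,t]}Z\,db.
\eq
By the Gr\"onwall Lemma,
\be\label{e:zetabound}
|\zeta(t,a)|\le CZ^*(t).
\eq

{\sc Step 2:} we show that, for a.e. $a$,
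\be\label{e:memory}
\int_0^t(\Pi-\tilde\Pi)(m-\tilde m)\,ds\le C\lambda(t,a)Z^*(t)^2.
\eq
Set $\beta:=-\sum_ib_i$, which is nonnegative by~\eqref{e:hsg}. Summing the components of~\eqref{e:zeta} and using~\eqref{e:zetabound} we get $(m-\tilde m)(t)=-\beta(t)Z(t)+O(\lambda Z^*)$. Also, $\partial_t(m-\tilde m)=-\beta\,\partial_tZ+O(Z^*)$. Therefore
\begin{align*}
\int_0^t\partial_sZ\,(m-\tilde m)\,ds&=Z(t)(m-\tilde m)(t)+\int_0^t\beta Z\,\partial_sZ\,ds+O\big(t(Z^*)^2\big)\\
&=-\beta(t)Z(t)^2+\frac12\beta(t)Z(t)^2-\frac12\int_{]0,t]}Z^2d\beta+O\big(\lambda(Z^*)^2\big),
\end{align*}
and~\eqref{e:memory} follows.

{\sc Step 3:} we estimate $U$. By~\eqref{e:hslag} we have $\Pi m/r=\Pi m$ and $\tilde\Pi m/r\ge\tilde\Pi m$, and the same holds with the two solutions exchanged. Hence~\eqref{e:Psi} is satisfied with $\Psi=(\Pi-\tilde\Pi)(m-\tilde m)$. Lemma~\ref{l:basic} with $w=1$, together with~\eqref{e:zetabound} and~\eqref{e:memory}, yields
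\be\label{e:U}
U(t)^2\le C\Lambda(t)\big[Z^*(t)^2+U(t)^2\big].
\eq

{\sc Step 4:} we estimate $Z^*$ and conclude. Integrating~\eqref{e:diff} in time we find
$$
\partial_aZ(t)=-m(t)u(t)+\int_0^t\big[u\,\partial_sm-(m-\tilde m)\partial_s\tilde X\big]ds.
$$
Since $Z(t,\cdot)$ vanishes at the endpoints of $J$, it follows from~\eqref{e:zetabound} that $Z^*(t)\le CU(t)+CtZ^*(t)$. For small $t$ this gives $Z^*\le CU$, and then~\eqref{e:U} forces $U(t)=0$. Thus $u$, $Z$ and $\zeta$ vanish on an interval $[0,t_0]$ with $t_0>0$.

These functions are continuous in time, and the same argument can be started from any time at which they all vanish. Hence they vanish on $[0,T]$. It follows that $X=\tilde X$, $\mm=\tilde\mm$ and $\Pi=\tilde\Pi$. By Proposition~\ref{p:labels}~ii) and~iii), $\rho_i=\tilde\rho_i$ and $p=\tilde p$. \qed

\section{The multi-dimensional case: proof of Theorem~\ref{t:multid}}\label{s:multid}
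{\sc Step 1:} we show that every weak solution satisfies $c\le\rho\le C$, that $\rho$ is uniformly H\"older continuous, and that $v:=-\nabla p$ satisfies
\be\label{e:loglip}
\|\nabla\rho(t)\|_\infty^2+\|v(t)\|_\infty\le k(t),\qquad|v(t,x)-v(t,y)|\le k(t)|x-y|\log\big(e+|x-y|^{-1}\big).
\eq
Here $k(t)=Ct^{\alpha/2-1}$ for some $\alpha\in\,]0,1[$, so that $k$ is integrable and bounded from below.

It suffices to prove these bounds for the approximations $\rho^n$ in Lemma~\ref{l:approx}. They take values in a fixed compact subset of $]0,+\infty[$. By \S\ref{ss:tools}(a) they are uniformly H\"older continuous, with some exponent $\alpha$. The function $\Phi(\rho^n)$ solves
$$
(\partial_t-b\Delta)\Phi(\rho^n)=bR^n\rho^n,\qquad b=\Phi'(\rho^n).
$$
We write $\Phi(\rho^n)=z_1+z_2$, where $z_1$ is the contribution of the initial datum and $z_2$ that of the bounded source. By \S\ref{ss:tools}(b), $|D^jz_1|\le Ct^{(\alpha-j)/2}$ for $j=1,2$. Moreover, $|\nabla z_2|\le C$ and
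$$
|\nabla z_2(t,x)-\nabla z_2(t,y)|\le C\int_0^T\min\Big\{\frac{|x-y|}{\tau},\frac1{\sqrt\tau}\Big\}d\tau\le C|x-y|\log\big(e+|x-y|^{-1}\big).
$$
Since the velocity is $-\nabla\Phi(\rho^n)/\rho^n$, we obtain~\eqref{e:loglip}.

{\sc Step 2:} we introduce the labels. Let $X(t,a)$, $a\in\R^d$, be the flow of $v$, and note that $|X(t,a)-a|\le C$. Let $\nu_i(t)$ be the push-forward of $\rho_i(t,\cdot)dx$ under $X(t,\cdot)^{-1}$, and set $\nu:=\sum_i\nu_i$. We multiply $\rho_i$ by a cut-off function equal to one on a large ball, and use \S\ref{ss:tools}(c) and the Duhamel formula. This gives
$$
\nu_i(t)=\rho_{i0}\,da+\int_0^tg_i(\theta,\rho)(s,X(s,\cdot))\,\nu(s)\,ds.
$$
By the Gr\"onwall Lemma, $\nu_i(t)=m_i(t,\cdot)da$ with $c\le m\le C$. Thus
\be\label{e:multilag}
\rho_i(t,\cdot)dx=X(t,\cdot)_\#\big(m_i(t,\cdot)da\big),\qquad\partial_t\mm=m\,g\big(\mm/m,\rho(t,X)\big).
\eq
Let $\|\cdot\|$ be the norm of $L^2(\R^d;w\,dx)$, with $w(x)=e^{-|x|}$. By~\eqref{e:multilag} and the bounds on $m$ and $\rho$, we have $\|f(X(t,\cdot))\|\le C\|f\|$ for every $f$.

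{\sc Step 3:} we compare two solutions with the same data. Set $z:=\rho-\tilde\rho$ and
$$
E:=\|u\|^2+\|\zeta\|^2+\|z\|^2,\qquad\eta(s):=s\log(e+s^{-1}).
$$
The function $\eta$ is increasing and concave. We have $|v-\tilde v|\le C(|\nabla z|+\sqrt k\,|z|)$. Hence, by~\eqref{e:loglip} and the Jensen inequality,
\be\label{e:m1}
\frac d{dt}\|u\|^2\le Ck\,\eta(E)+C\|u\|\|\nabla z\|.
\eq
By~\eqref{e:multilag}, $|\partial_t\zeta|\le C(|\zeta|+|z(t,X)|+\sqrt k\,|u|)$, and so
\be\label{e:m2}
\|\partial_t\zeta\|\le C\sqrt{kE}.
\eq
Next, we test the equation for $z$ with $zw$. Since $\nabla[\Phi(\rho)-\Phi(\tilde\rho)]=\Phi'(\rho)\nabla z+O(\sqrt k\,|z|)$, we get
\be\label{e:m3}
\frac d{dt}\|z\|^2+c\|\nabla z\|^2\le Ck\|z\|^2+2\int_{\R^d}zw\,(\rho R-\tilde\rho\tilde R)\,dx.
\eq
The difference $\rho R-\tilde\rho\tilde R$ need not be small in $L^2$, because the fractions are discontinuous. We estimate the last integral by using the labels. By~\eqref{e:multilag} it equals
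$$
\int_{\R^d}\big[(zw)(t,X)-(zw)(t,\tilde X)\big]\partial_tm\,da+\int_{\R^d}(zw)(t,\tilde X)\,\partial_t(m-\tilde m)\,da.
$$
Since $u$ and $\partial_tm$ are bounded, \S\ref{ss:tools}(d) shows that the first term is at most $C\|u\|(\|\nabla z\|+\|z\|)$. The second one is at most $C\|z\|\|\partial_t\zeta\|$.

We combine~\eqref{e:m1},~\eqref{e:m2} and~\eqref{e:m3}, and absorb $\|\nabla z\|$ by the Young inequality. We arrive at
$$
E'\le Ck(t)\,\eta(E),\qquad E(0)=0.
$$
Since $k$ is integrable and $\int_0^1ds/\eta(s)=+\infty$, the Osgood Lemma gives $E\equiv0$. By~\eqref{e:multilag}, $\rho_i=\tilde\rho_i$ for every $i$. \qed

\end{document}
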